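\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}
\title{Uniform graphs, additive errors and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simply connected Riemannian symmetric space, of any rank, is at finite Gromov--Hausdorff distance from a graph with bounded degrees and pinched edge lengths. This settles the approximation problem of Burago and Ivanov for these spaces.
\end{abstract}

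\maketitle
\tableofcontents

\section{Introduction}

A connected graph $\Gamma$ with a length assigned to each edge is called \emph{uniform} if its degrees are bounded and its edge lengths lie between two positive constants. Write $d_\Gamma$ for the path metric on its vertex set $V(\Gamma)$. We say that $\Gamma$ \emph{approximates} a metric space $(X,d)$ if there are a map $f:V(\Gamma)\to X$ and a constant $C$ such that every point of $X$ is within $C$ of the image of $f$ and
\begin{equation}\label{eq:approx}
\bigl|\,d_\Gamma(u,v)-d(f(u),f(v))\,\bigr|\le C
\end{equation}
for all vertices $u,v$. Equivalently, the Gromov--Hausdorff distance between $\Gamma$ and $X$ is finite. Every manifold of bounded geometry is quasi-isometric to a uniform graph. Condition \eqref{eq:approx} is much more demanding, because the errors made on individual edges must not accumulate along a geodesic.

\subsection{The problem of Burago and Ivanov}

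In \cite{BI}, Burago and Ivanov asked which complete Riemannian manifolds can be approximated by uniform graphs. They gave a positive answer for two kinds of spaces:
\begin{enumerate}
\item the Euclidean plane;
\item Gromov hyperbolic geodesic spaces of bounded coarse geometry, and in particular simply connected manifolds of pinched negative curvature.
\end{enumerate}
The two results hold for different reasons. In the plane the errors are made to cancel, by letting the edge lengths follow an irrational rotation. In a hyperbolic space every geodesic stays close to two geodesics through a base point, so it is essentially enough to control the distances from that point.

\subsection{Symmetric spaces}

A simply connected Riemannian symmetric space is the product of a compact space, a Euclidean space and a symmetric space of noncompact type. The compact factor changes distances by at most its diameter, so we discard it. Throughout the paper,
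$$X=X_0\times\R^k,$$
where $X_0$ is of noncompact type or a point, and $d$ is the Riemannian distance. We assume that $X$ is not a point.

Let $G=\Isom^0(X_0)\times\R^k$. Fix $o\in X$ and an Iwasawa decomposition $G=NAK$, where $K$ is the stabilizer of $o$ and $A$ contains $\R^k$. The Lie algebra $\fa$ of $A$ is a Euclidean space, and $H\mapsto\exp(H)o$ maps it isometrically onto a maximal flat $F_0$. Its dimension $r$ is the \emph{rank} of $X$. The \emph{Iwasawa projection} is
\begin{equation}\label{eq:pi}
\pi:X\to\fa,\qquad \pi\bigl(n\exp(H)o\bigr)=H\quad(n\in N).
\end{equation}
We call the flats $nF_0$, $n\in N$, \emph{vertical}. They partition $X$, and $\pi$ maps each of them isometrically onto $\fa$.

The results of \cite{BI} cover $\R^2$ and the spaces of rank one. They do not cover $\mathbb H^2\times\R$, $\mathbb H^2\times\mathbb H^2$ or $\operatorname{SL}_3(\R)/\operatorname{SO}(3)$. In such a space a continuum of flats passes through every ball, and one graph of bounded degree has to serve all of them.

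\subsection{Main Results}

We show that the problem has a positive answer in every rank.

\begin{theorem}\label{thm:main}
Every simply connected Riemannian symmetric space is approximated by a uniform graph.
\end{theorem}

For lattices this takes the following form.

\begin{corollary}\label{cor:lattice}
Let $X$ be of noncompact type and let $\Lambda$ be a cocompact lattice in $\Isom(X)$. There is a finite generating set of $\Lambda$ whose Cayley graph $\Gamma$ can be given edge lengths, lying between two positive constants, such that
$$\sup_{\lambda,\lambda'\in\Lambda}\bigl|\,d_\Gamma(\lambda,\lambda')-d(\lambda o,\lambda' o)\,\bigr|<\infty.$$
\end{corollary}

The main point of the paper is that the problem for $X$ reduces to the problem for a single flat.

\begin{theorem}\label{thm:transfer}
Let $X$ have rank $r$, and let $\Gamma$ be any uniform graph which approximates $\R^r$. Then $X$ is approximated by a uniform graph all of whose edge lengths occur in $\Gamma$.
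\end{theorem}

The graph in Theorem \ref{thm:transfer} charges a step only for its image under $\pi$, so a path may drift a bounded distance in the $N$-direction at every step free of charge. The next theorem says that all this drift gains only a bounded amount. Call a path $\gamma$, defined on an interval, \emph{$C$-short} if the distance between $\gamma(s)$ and $\gamma(t)$ is at most $|s-t|+C$ for all $s,t$.

\begin{theorem}\label{thm:short}
For all $V\ge1$ and $C\ge0$ there is $C'=C'(X,V,C)$ with the following property. If $\gamma$ is a $V$-Lipschitz path in $X$ and $\pi\circ\gamma$ is $C$-short, then $\gamma$ is $C'$-short.
\end{theorem}

It matters here that the metric is Riemannian. The statement fails for the sum metric on $\mathbb H^2\times\R$, see \S\ref{sec:counter}. Theorem \ref{thm:short} also has a consequence which does not involve graphs.

\begin{corollary}\label{cor:NA}
Identify $X$ with the group $NA$. Let $d'$ be the distance of a left-invariant Riemannian metric on $NA$ which agrees with the symmetric metric on $\fa$ and makes $\fa$ orthogonal to the Lie algebra $\fn$ of $N$. Then $|d-d'|$ is bounded.
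\end{corollary}

\noindent Remarks:
\begin{enumerate}
\item For $r\le2$, Theorem \ref{thm:main} follows from Theorem \ref{thm:transfer} and \cite{BI}. For $r\ge3$ we know of no published construction in $\R^r$, and so we supply one in \S\ref{sec:flat}. Two of its ingredients are taken from \cite{BI}: edge lengths driven by a badly approximable rotation, and the gluing of finitely many graphs, each of which serves one cone of directions.
\item The comparison of graph distance with Euclidean distance goes back to a question of Erd\H{o}s studied by Pach, Pollack and Spencer \cite{PPS}. For recent work in the plane, with further restrictions on the graph, see \cite{CCDFPS, PT, Ben}.
\item Our graphs have real edge lengths, and we do not claim that the lengths in Corollary \ref{cor:lattice} are $\Lambda$-invariant. By Theorem \ref{thm:transfer}, any restriction on the set of edge lengths which can be met in $\R^r$ can also be met in $X$. We do not address the problem of \cite{BI} for general manifolds.
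\item The graph in Theorem \ref{thm:transfer} is built from nets in the fibres of $\pi$. In rank one this is a version of the familiar hyperbolic filling, as in \cite{BP}.
\item We pass from rank one to higher rank by treating one simple root at a time. This device is used for the Pitman transforms of Biane, Bougerol and O'Connell \cite{BBO}. Proposition \ref{prop:chain} below is a coarse analogue of the folding of geodesics under retractions of Euclidean buildings, for which see Kapovich and Millson \cite{KM}.
\item Results of the type of Corollary \ref{cor:NA} were proved for Heintze groups and Sol-type groups by Le Donne, Pallier and Xie \cite{LPX}, and for Sol-type groups of higher rank by Levitin \cite{Lev}. Invariant metrics on reductive groups were described up to bounded error by Abels and Margulis \cite{AM}.
\end{enumerate}

\section{Parabolic Projections}

This section collects the structure theory that we need. Assume that $X_0$ is not a point. For a simple root $\alpha$, let $L_\alpha$ be the centralizer of $\ker\alpha\subset\fa$ in $G$. Let $N_\alpha\subset N$ be the subgroup corresponding to the positive roots which are not multiples of $\alpha$. Then $P_\alpha=N_\alpha\rtimes L_\alpha$ is a parabolic subgroup containing $NA$. Put $X_\alpha=L_\alpha o$. The following facts are standard, see \cite[Chapter 2]{Eb}, \cite[\S I.1]{BJ} and \cite[Chapter VII]{Kn}.

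\begin{proposition}\label{prop:standard}\leavevmode
\begin{enumerate}
\item Any two points of $X$ lie in $gF_0$ for some $g\in G$.
\item There is an integer $\ell$ such that every element of $G$ is a product of $\ell$ elements of $\bigcup_\alpha P_\alpha$.
\item The map $N_\alpha\times X_\alpha\to X$, $(n,z)\mapsto nz$, is a bijection.
\item $X_\alpha$ is totally geodesic and contains $F_0$. It is a Riemannian product $Y\times E$, where $E=\ker\alpha$ and $Y$ is a rank one symmetric space of noncompact type. The group $\exp E$ acts on it by translations of the second factor.
\item There is a point $\xi\in\partial Y$ such that $\eta\times E$ is a vertical flat for every geodesic line $\eta\subset Y$ ending at $\xi$. In the orthogonal splitting $\fa=\R\oplus E$ we have
$$\pi(y,e)=(b(y),e),$$
where $b$ is a Busemann function at $\xi$, with the sign chosen so that it increases towards $\xi$.
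\end{enumerate}
\end{proposition}

Part (2) is a consequence of the Bruhat decomposition: each $P_\alpha$ contains the minimal parabolic subgroup and a representative of the reflection in $\alpha$, and the simple reflections generate the finite Weyl group.

The sectional curvature of $Y$ is at most $-\mu^2$ for some $\mu>0$. We use two standard consequences of this.
\begin{enumerate}
\item[(H1)] The map $\{b\le h\}\to\{b=h\}$ along the lines ending at $\xi$ has a differential of norm at most $e^{-\mu(h-b(y))}$ at $y$.
\item[(H2)] There is $\delta>0$ such that every geodesic segment $[y_1,y_2]\subset Y$ contains a point within $\delta$ of both rays $[y_1,\xi)$ and $[y_2,\xi)$.
\end{enumerate}
There are finitely many simple roots, so we may use the same $\mu$ and $\delta$ for all of them.

By part (3) we can define $\rho_\alpha:X\to X_\alpha$ by $\rho_\alpha(nz)=z$.

\begin{lemma}\label{lem:rho}
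The maps $\rho_\alpha$ and $\pi$ are $1$-Lipschitz, and $\pi\circ\rho_\alpha=\pi$. If $q=nl$ with $n\in N_\alpha$ and $l\in L_\alpha$, then $\rho_\alpha(qx)=l\rho_\alpha(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
The two identities hold because $\pi$ is $N$-invariant and $L_\alpha$ normalizes $N_\alpha$.

Choose $H\in\ker\alpha$ on which all the other simple roots are positive, and put $a_t=\exp(tH)$. Then $a_{-t}na_t\to1$ as $t\to+\infty$, for every $n\in N_\alpha$. For $n,n'\in N_\alpha$ and $z,z'\in X_\alpha$, the curves $na_tz$ and $n'a_tz'$ are geodesics of constant speed. As $X$ has nonpositive curvature, the function
$$t\mapsto d(na_tz,n'a_tz')=d(a_{-t}na_tz,\,a_{-t}n'a_tz')$$
is convex. It tends to $d(z,z')$ as $t\to+\infty$, so it is nonincreasing. Hence $d(z,z')\le d(nz,n'z')$.

The same argument applies to $\pi$, with $N$ and $F_0$ in place of $N_\alpha$ and $X_\alpha$, and with $H$ in the open positive chamber.
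\end{proof}

\section{Sums along a Badly Approximable Rotation}

The cancellation in the flat case comes from the following classical estimate, which plays the same role in \cite{BI}. We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:sum}
Let $F:\R/\Z\to\R$ be continuous and piecewise $C^1$, and let $F'$ have total variation at most $B$. Then for every finite interval $I\subset\Z$,
$$\sum_{j\in I}F(j\sqrt2)=|I|\int_0^1F+O(B),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
For $m\ne0$ the Fourier coefficients of $F$ are $O(B/m^2)$, and
$$\Bigl|\sum_{j\in I}e^{2\pi i mj\sqrt2}\Bigr|\le\frac1{2\|m\sqrt2\|}.$$
So it suffices to show that $\sum_{m\ge1}m^{-2}\|m\sqrt2\|^{-1}$ converges. Since $|2m^2-p^2|\ge1$ for all integers $p$, we have $\|m\sqrt2\|\ge1/(4m)$. Hence $0$ and the points $m\sqrt2$ with $M\le m<2M$ are $1/(8M)$-separated in $\R/\Z$. These values of $m$ therefore contribute $O(M^{-1}\log 2M)$ to the series. Now sum over $M=1,2,4,\dots$
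\end{proof}

Put
$$\theta_j=1+2\|j\sqrt2\|\in[1,2],\qquad g(u)=\frac1{2u}.$$
Imagine a particle which crosses the cells $j$ of an interval $I\subset\Z$. It pays $\frac12$ to cross a cell in one unit of time, and the smaller amount $\frac12+g'(\theta_j)$ to cross it in two. If $W\subset I$ is the set of cells where it takes two units, the total price is
$$c(I,W)=\frac{|I|}2+\sum_{j\in W}g'(\theta_j).$$
Up to a bounded error, the least price for a given travel time is the energy of uniform motion.

\begin{proposition}\label{prop:particle}
There is an absolute constant $C_0$ with the following property. For every interval $I$ of $n\ge1$ integers and every integer $T\in[n,2n]$,
$$\Bigl|\,\min_{W\subset I,\ |W|=T-n}c(I,W)-\frac{n^2}{2T}\,\Bigr|\le C_0.$$
\end{proposition}

\begin{proof}
For $\tau\in[1,2]$ let $F_\tau(x)=\min\{0,\,g'(1+2\|x\|)-g'(\tau)\}$. These functions satisfy the hypotheses of Lemma \ref{lem:sum} with $B$ independent of $\tau$. Since $g'$ is increasing,
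$$\int_0^1F_\tau=\int_1^\tau\bigl(g'(u)-g'(\tau)\bigr)\,du=g(\tau)-g(1)-(\tau-1)g'(\tau).$$
If $|W|=T-n$, then for every $\tau$
\begin{align}
c(I,W)&=ng(1)+(T-n)g'(\tau)+\sum_{j\in W}\bigl(g'(\theta_j)-g'(\tau)\bigr)\notag\\
&\ge ng(1)+(T-n)g'(\tau)+\sum_{j\in I}F_\tau(j\sqrt2)\label{eq:dual}\\
&=n\bigl[g(\tau)+(T/n-\tau)g'(\tau)\bigr]+O(1).\notag
\end{align}
The choice $\tau=T/n$ gives the lower bound, because $ng(T/n)=n^2/(2T)$.

For the upper bound let $W$ consist of $T-n$ indices with the smallest values of $\theta_j$. Choose $\tau\in[1,2]$ with $\theta_j\le\tau$ on $W$ and $\theta_j\ge\tau$ on $I\setminus W$. Then \eqref{eq:dual} is an equality. The expression in square brackets is at most $g(T/n)$, as $g$ is convex.
\end{proof}

\section{Two special cases}

We first treat flat spaces, and then the products $X_\alpha=Y\times E$. The general case is assembled from these two in \S\ref{sec:general}.

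\subsection{Theorem \ref{thm:main} for flat spaces}\label{sec:flat}

\begin{proposition}\label{prop:flat}
For every $r\ge1$, the Euclidean space $\R^r$ is approximated by a uniform graph.
\end{proposition}

We let $r$ particles, one for each coordinate, run on a common clock. For every $\kappa>0$ and nonzero $n\in\R^r$ we have
\begin{equation}\label{eq:amgm}
|n|=\min_{T>0}\Bigl(\frac T{2\kappa}+\kappa\sum_{i=1}^r\frac{n_i^2}{2T}\Bigr),
\end{equation}
and the minimum is attained at $T=\kappa|n|$. The prices do not depend on the time, so the graph need not record it.

\begin{proof}
Fix $\kappa=3/(2\sqrt r)$. We allow parallel edges; all but a shortest one may be deleted at the end.

\emph{Step 1: a directed graph.} A particle has a state in $\Z\times\{0,1\}$. Its moves and their prices are
$$
\begin{array}{ll}
(j,0)\to(j+1,0),&\text{price }\tfrac12,\\[2pt]
(j,0)\to(j,1),&\text{price }\tfrac12+g'(\theta_j),\\[2pt]
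(j,1)\to(j+1,0),&\text{price }0.
\end{array}
$$
All prices lie in $[0,\frac12]$. A sequence of $T$ moves from $(j,0)$ to $(j+n,0)$ corresponds to a subset $W$ of $I=\{j,\dots,j+n-1\}$ with $|W|=T-n$, and it costs $c(I,W)$.

Let $D$ be the directed graph with vertices $(x,\epsilon)\in\Z^r\times\{0,1\}^r$, in which an arc performs one move in each of the $r$ coordinates. The length of the arc is $1/(2\kappa)$ plus $\kappa$ times the sum of the $r$ prices. We call $x$ the position of the vertex.

Consider a directed path with $T\ge1$ arcs which changes the position by $n$. In each coordinate, discard the first move if it starts at a state $(j,1)$, and the last move if it ends at such a state. At most $T$ moves remain, with displacement $n_i'\in\{n_i-1,n_i\}$. They cost at least $(n_i')^2/(2T)-C_0$; this is Proposition \ref{prop:particle} if $n_i'\ge1$, and is trivial if $n_i'=0$. By \eqref{eq:amgm}, the path has
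\begin{equation}\label{eq:directed}
\text{length}\ \ge\ |n'|-\kappa rC_0\ \ge\ |n|-C_1,\qquad C_1:=\sqrt r+\kappa rC_0.
\end{equation}
No particle stays in place for two consecutive moves. So if $T$ is even, then $n_i\ge T/2$ for all $i$.

\emph{Step 2: forgetting the orientation.} Fix an even integer $h\ge8C_1$. Let $\Gamma_0$ be the undirected graph on the vertices of $D$ which has one edge for every directed path with $h$ arcs, with the same endpoints and the same length. Its degrees are bounded, and its edge lengths lie between two positive constants. We claim that every walk in $\Gamma_0$ which changes the position by $n$ has
\begin{equation}\label{eq:undirected}
\text{length}\ \ge\ |n|-C_1.
\end{equation}

Split the walk into $m$ maximal runs, which go alternately with and against the orientation. Write $n=P-Q$, where $P$ is the total displacement of the forward runs and $-Q$ that of the backward runs. By \eqref{eq:directed}, the length is at least $|P|+|Q|-mC_1$. All coordinates of $P$ and $Q$ are at least $\lfloor m/2\rfloor h/2$. In particular $\langle P,Q\rangle\ge0$, and so
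$$|n|\le\sqrt{|P|^2+|Q|^2}\le|P|+|Q|-\tfrac12\min\{|P|,|Q|\}\le|P|+|Q|-(m-1)C_1.$$
This proves \eqref{eq:undirected}.

\emph{Step 3: a cone of good directions.} The open cone
$$\Omega=\bigl\{n\in\R^r:\ \tfrac54n_i<\kappa|n|<\tfrac74n_i\text{ for all }i\bigr\}$$
contains $(1,\dots,1)$, by the choice of $\kappa$. Let $n\in\Z^r$ be within $\sqrt r$ of $\Omega$, and let $T$ be the multiple of $h$ with $\kappa|n|\le T<\kappa|n|+h$. If $|n|$ is large enough, then $n_i\le T\le2n_i$ for all $i$. Apply Proposition \ref{prop:particle} in each coordinate. For every $x\in\Z^r$ we obtain a directed path with $T$ arcs from $(x,0)$ to $(x+n,0)$, and hence a walk in $\Gamma_0$, of length at most
\begin{equation}\label{eq:upper}
\frac T{2\kappa}+\frac{\kappa|n|^2}{2T}+\kappa rC_0\ \le\ |n|+\frac h{2\kappa}+\kappa rC_0.
\end{equation}

\emph{Step 4: gluing.} Choose orthogonal maps $O_1,\dots,O_M$ such that the cones $O_i\Omega$ cover $\R^r\setminus\{0\}$. Take $M$ disjoint copies of $\Gamma_0$, and define $f(x,\epsilon)=O_ix$ on the $i$th copy. For each $z\in\Z^r$ add a vertex, called a hub, which $f$ maps to $z$. Join it to every vertex $v$ of the copies with $|f(v)-z|\le\sqrt r+1$, by an edge of length $\sqrt r+1+C_1$. Call the result $\Gamma$.

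Every vertex of a copy is adjacent to a hub, and two hubs at distance $1$ have a common neighbour. So $\Gamma$ is a uniform graph, and $d_\Gamma(u,v)$ is bounded in terms of $|f(u)-f(v)|$.

A walk which uses $p$ hub edges consists of these edges and at most $p+1$ walks inside the copies. The length of a hub edge exceeds its displacement by at least $C_1$. Hence \eqref{eq:undirected} gives $d_\Gamma(u,v)\ge|f(u)-f(v)|-C_1$.

For the opposite inequality we may assume that $|f(u)-f(v)|$ is large. Choose $i$ with $f(v)-f(u)\in O_i\Omega$. Let $x$ and $x+n$ be points of $\Z^r$ nearest to $O_i^{-1}f(u)$ and $O_i^{-1}f(v)$. The vertices $(x,0)$ and $(x+n,0)$ of the $i$th copy are at bounded $d_\Gamma$-distance from $u$ and $v$, and $n$ is within $\sqrt r$ of $\Omega$. So \eqref{eq:upper} gives $d_\Gamma(u,v)\le|f(u)-f(v)|+O(1)$.
\end{proof}

\subsection{A special case of Theorem \ref{thm:short}}

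Let $X_\alpha=Y\times E$ be as in Proposition \ref{prop:standard}. A path in $Y$ benefits from drifting along horospheres only while $b$ is close to its maximum. If it spends time $\tau$ there, it gains about $\log\tau$ in $Y$. This gain is orthogonal to the motion in $E$, and so it is worth only about $(\log\tau)^2/\tau$.

\begin{proposition}\label{prop:rankone}
For all $V\ge1$ and $C\ge0$ there is $C'$ such that every $V$-Lipschitz path $\gamma$ in $X_\alpha$ for which $\pi\circ\gamma$ is $C$-short is itself $C'$-short.
\end{proposition}

\begin{proof}
Write $\gamma(u)=(y(u),e(u))$ and $\beta(u)=b(y(u))$, so that $\pi\circ\gamma=(\beta,e)$. Fix $s<t$, and let $\beta$ attain its maximum $\beta_0$ on $[s,t]$ at $u_0$. The set
$$J=\Bigl\{u\in[s,t]:\ \beta_0-\beta(u)\le\frac2\mu\log\bigl(1+|u-u_0|\bigr)\Bigr\}$$
is compact and contains $u_0$. Put $s'=\min J$, $t'=\max J$ and $\tau=t'-s'$. Then
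$$\int_s^te^{-\mu(\beta_0-\beta(u))}\,du\le\tau+\int_\R\frac{du}{(1+|u|)^2}=\tau+2.$$
Let $h=\beta_0+\mu^{-1}\log\bigl(V(\tau+2)\bigr)$. By (H1), the projection of $y|_{[s,t]}$ to the horosphere $\{b=h\}$ has length at most $1$. We can go from $y(s)$ up to this horosphere, along the projected path, and down to $y(t)$. Therefore
\begin{align*}
d_Y(y(s),y(t))&\le(h-\beta(s))+1+(h-\beta(t))\\
&\le|\beta(s)-\beta(s')|+\omega+|\beta(t')-\beta(t)|,
\end{align*}
where $\omega=(h-\beta(s'))+1+(h-\beta(t'))$. Since $s',t'\in J$,
\begin{equation}\label{eq:omega}
\omega\le1+\frac2\mu\log\bigl(V(\tau+2)\bigr)+\frac4\mu\log(1+\tau).
\end{equation}

The distance $d(\gamma(s),\gamma(t))$ is the Euclidean norm of $\bigl(d_Y(y(s),y(t)),\,|e(s)-e(t)|\bigr)\in\R^2$. In each coordinate, this vector is at most the sum of the three vectors
\begin{gather*}
\bigl(|\beta(s)-\beta(s')|,\ |e(s)-e(s')|\bigr),\qquad
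\bigl(\omega,\ |e(s')-e(t')|\bigr),\\
\bigl(|\beta(t')-\beta(t)|,\ |e(t')-e(t)|\bigr).
\end{gather*}
As $\pi\circ\gamma$ is $C$-short, the first and third have norms at most $s'-s+C$ and $t-t'+C$. The second has norm at most
$$\sqrt{\omega^2+(\tau+C+1)^2}\le\tau+C+1+\frac{\omega^2}{2(\tau+1)}.$$
By \eqref{eq:omega}, the last term is bounded in terms of $V$ and $\mu$. Adding the three estimates gives $d(\gamma(s),\gamma(t))\le t-s+C'$.
\end{proof}

\subsection{A counterexample}\label{sec:counter}

The last step used that the Euclidean norm is smooth where it meets the wall $\ker\alpha$. To see that something of this kind is needed, give $\mathbb H^2\times\R$ the sum of the metrics of the two factors, and give $\fa=\R^2$ the $\ell^1$-norm. In the upper half-plane model let $\gamma(t)=(t+i,\,t)$. This path is $2$-Lipschitz, and $\pi\circ\gamma(t)=(0,t)$ is $0$-short. But for $t>0$ the distance from $\gamma(0)$ to $\gamma(t)$ is $t+2\operatorname{arsinh}(t/2)$, so $\gamma$ is not $C'$-short for any $C'$.

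The Lipschitz hypothesis is needed as well. The path $t\mapsto e^t+i$ in $\mathbb H^2$ has constant projection, and between the times $0$ and $t>0$ it covers the distance $2t+O(1)$.

\section{The general case}\label{sec:general}

If $X_0$ is a point, then $\pi$ is an isometry, and Theorems \ref{thm:transfer} and \ref{thm:short} and Corollary \ref{cor:NA} are trivial. So we assume in their proofs that $X_0$ is not a point.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $\gamma$ be $V$-Lipschitz, with $\pi\circ\gamma$ being $C$-short. Let $\alpha$ be a simple root. By Lemma \ref{lem:rho}, the path $\rho_\alpha\circ\gamma$ in $X_\alpha$ is $V$-Lipschitz and has the same image under $\pi$ as $\gamma$. By Proposition \ref{prop:rankone} it is $C^{(1)}$-short, where $C^{(1)}$ depends only on $X$, $V$ and $C$. For $q=nl\in P_\alpha$, Lemma \ref{lem:rho} gives
$$\pi(q\gamma(t))=\pi\bigl(l\rho_\alpha(\gamma(t))\bigr).$$
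Since $l$ is an isometry and $\pi$ is $1$-Lipschitz, $\pi\circ(q\gamma)$ is $C^{(1)}$-short.

The path $q\gamma$ is again $V$-Lipschitz, so the argument can be repeated. After $\ell$ repetitions, Proposition \ref{prop:standard}(2) yields $C'=C'(X,V,C)$ such that $\pi\circ(g\gamma)$ is $C'$-short for \emph{every} $g\in G$.

Given $s$ and $t$, use Proposition \ref{prop:standard}(1) to choose $g$ with $g\gamma(s),g\gamma(t)\in F_0$. As $\pi$ is an isometry on $F_0$,
\[
d(\gamma(s),\gamma(t))=|\pi(g\gamma(s))-\pi(g\gamma(t))|\le|s-t|+C'.\qedhere
\]
\end{proof}

Theorem \ref{thm:short} will show that our graph has no shortcuts. To see that it has enough short paths, we replace a geodesic by boundedly many pieces lying in vertical flats. A \emph{chain} is a sequence $x_0,\dots,x_p$ in $X$ such that each \emph{link} $(x_{i-1},x_i)$ either lies in a vertical flat or satisfies $d(x_{i-1},x_i)\le2\delta$. We call links of the first kind vertical. The \emph{length} of the chain is $\sum_i d(x_{i-1},x_i)$. Note that $N$ maps chains to chains.

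\begin{proposition}\label{prop:chain}
Any two points $x,x'\in X$ are joined by a chain with at most $3^\ell$ links and of length at most $d(x,x')+2\delta\cdot3^\ell$.
\end{proposition}

\begin{proof}
Suppose first that $x=(y,e)$ and $x'=(y',e')$ lie in $X_\alpha=Y\times E$. Let $\eta$ and $\eta'$ be the lines through $y$ and $y'$ which end at $\xi$. The segment $[x,x']$ projects onto $[y,y']$. By (H2) it contains a point which is within $\delta$ of some $z\in\eta\times E$ and of some $z'\in\eta'\times E$. By Proposition \ref{prop:standard}(5), the sequence $x,z,z',x'$ is a chain. Its length is at most $d(x,x')+4\delta$.

Next let $x,x'$ lie in a vertical flat $nF_0$, and let $q\in P_\alpha$. Write $qn=n'l$ with $n'\in N_\alpha$ and $l\in L_\alpha$. Then $qx$ and $qx'$ lie in $n'X_\alpha$. By the first case they are joined by a chain with three links, of length at most $d(x,x')+4\delta$.

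A link of length at most $2\delta$ remains a link under any isometry. So a chain with $p$ links from $x$ to $x'$ gives a chain with at most $3p$ links from $qx$ to $qx'$, and the length grows by at most $4\delta p$.

For general $x,x'$, choose $g\in G$ with $g^{-1}x,g^{-1}x'\in F_0$. These two points form a chain with one link. Write $g$ as a product of $\ell$ elements of $\bigcup_\alpha P_\alpha$, and apply the factors one after another. The total increase in length is at most $4\delta(1+3+\dots+3^{\ell-1})\le2\delta\cdot3^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $f:V(\Gamma)\to\fa$ and $C$ be as in \eqref{eq:approx}, and let the edge lengths of $\Gamma$ lie in $[w_-,w_+]$, where $w_->0$. Fix one edge length $w_0$ of $\Gamma$, and put
$$\sigma=2\delta+2C+2,\qquad R=\max\{2\sigma+1,\ w_++C+2\}.$$
For each vertex $v$ of $\Gamma$ let $Z_v$ be a maximal subset of $\pi^{-1}(f(v))$ which is $1$-separated for the metric $d$. Every point of $\pi^{-1}(f(v))$ is then within $1$ of $Z_v$.

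The vertices of the new graph $\widetilde\Gamma$ are the pairs $(v,z)$ with $z\in Z_v$, and we map $(v,z)$ to $z\in X$. Two distinct vertices $(v,z)$ and $(v',z')$ with $d(z,z')\le R$ are joined
\begin{itemize}
\item by an edge of length $w$, if $v$ and $v'$ are joined in $\Gamma$ by an edge of length $w$;
\item by an edge of length $w_0$, if $v=v'$.
\end{itemize}
Since $X$ is homogeneous, a ball of radius $R$ contains boundedly many points of any $1$-separated set. Hence $\widetilde\Gamma$ has bounded degrees. Write $\tilde d$ for its path metric. The upper bound below shows in particular that $\widetilde\Gamma$ is connected.

\emph{The lower bound.} Consider a walk of length $L$ through the vertices $(v_i,z_i)$, $0\le i\le p$. Let $t_i$ be the length of its first $i$ edges. Then
$$|\pi(z_i)-\pi(z_j)|=|f(v_i)-f(v_j)|\le d_\Gamma(v_i,v_j)+C\le|t_i-t_j|+C.$$
Define $\gamma:[0,L]\to X$ by $\gamma(t_i)=z_i$ and geodesic interpolation. This path is $(R/w_-)$-Lipschitz, and $\pi\circ\gamma$ is $(C+2R+2w_+)$-short. Theorem \ref{thm:short} gives $d(z_0,z_p)\le L+C'$, with $C'$ independent of the walk. Therefore
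$$\tilde d\bigl((v,z),(v',z')\bigr)\ge d(z,z')-C'.$$

\emph{Following a vertical flat.} For a vertical flat $F$ and a vertex $v$ of $\Gamma$, let $F(v)$ be the point of $F$ which projects to $f(v)$. Say that $(v,z)$ \emph{belongs} to $F$ if $d(z,F(v))\le1$. For each $v$ there is such a vertex. We claim that if $(v,z)$ and $(v',z')$ belong to $F$, then
\begin{equation}\label{eq:follow}
\tilde d\bigl((v,z),(v',z')\bigr)\le|f(v)-f(v')|+C+w_+.
\end{equation}
If $v=v'$, the two vertices are equal or adjacent. Otherwise take a shortest path $v=v_0,\dots,v_p=v'$ in $\Gamma$, and choose vertices $(v_i,z_i)$ belonging to $F$ with $z_0=z$ and $z_p=z'$. Then
$$d(z_{i-1},z_i)\le|f(v_{i-1})-f(v_i)|+2\le w_++C+2\le R.$$
So these vertices form a walk of length $d_\Gamma(v,v')$, and \eqref{eq:follow} follows.

Say that $(v,z)$ is \emph{near} $x\in X$ if $d(z,x)\le C+1$. If $F$ is the vertical flat through $x$, then some vertex near $x$ belongs to $F$: it suffices to take $v$ with $|f(v)-\pi(x)|\le C$. In particular every point of $X$ is within $C+1$ of the image of $\widetilde\Gamma$.

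\emph{Close vertices.} Suppose that $(v,z)$ and $(v',z')$ satisfy $d(z,z')\le\sigma$. Then $|f(v)-f(v')|\le\sigma$. Let $F$ be the vertical flat through $z$, so that $z=F(v)$, and let $(v',z'')$ belong to $F$. We have $d(z'',z')\le1+\sigma+\sigma\le R$, so $(v',z'')$ and $(v',z')$ are equal or adjacent. Together with \eqref{eq:follow} this gives
\begin{equation}\label{eq:close}
\tilde d\bigl((v,z),(v',z')\bigr)\le\sigma+C+2w_+=:C_2.
\end{equation}

\emph{The upper bound.} Let $(x,x')$ be a link, and let $u$ and $u'$ be vertices near $x$ and $x'$. If $d(x,x')\le2\delta$, then $\tilde d(u,u')\le C_2$ by \eqref{eq:close}. If $x$ and $x'$ lie in a vertical flat $F$, choose vertices $u_1$ and $u_1'$ near them which belong to $F$. Apply \eqref{eq:close} to the pairs $u,u_1$ and $u',u_1'$, and \eqref{eq:follow} to the pair $u_1,u_1'$. In both cases
$$\tilde d(u,u')\le d(x,x')+C_3,\qquad C_3:=2C_2+3C+2+w_+.$$
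Now let $(v,z)$ and $(v',z')$ be arbitrary. Join $z$ to $z'$ by a chain as in Proposition \ref{prop:chain}. Choose a vertex near each point of the chain, using the two given vertices at the ends. Summing over the links, we obtain
\[
\tilde d\bigl((v,z),(v',z')\bigr)\le d(z,z')+3^\ell(2\delta+C_3).\qedhere
\]
\end{proof}

Theorem \ref{thm:main} now follows from Theorem \ref{thm:transfer} and Proposition \ref{prop:flat}. It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Let $\widetilde\Gamma$ be a uniform graph which approximates $X$, with path metric $\tilde d$. As $\Lambda$ is cocompact, there is a map $\phi:V(\widetilde\Gamma)\to\Lambda$ such that $u\mapsto\phi(u)o$ satisfies \eqref{eq:approx}, with a larger constant. By the \v{S}varc--Milnor lemma, $\phi$ is a quasi-isometry to $\Lambda$ with a word metric.

Whyte \cite{Wh} proved that a quasi-isometry between nonamenable, uniformly discrete spaces of bounded geometry is at bounded distance from a bijection. The group $\Lambda$ is nonamenable, and this property is invariant under quasi-isometries. So we may assume that $\phi$ is a bijection, and we use it to identify $V(\widetilde\Gamma)$ with $\Lambda$.

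The set $S$ of all $\lambda^{-1}\lambda'$ with $\lambda,\lambda'$ adjacent in $\widetilde\Gamma$ is finite and generates $\Lambda$. Give each edge $\{\lambda,\lambda s\}$ of the Cayley graph the length $\tilde d(\lambda,\lambda s)$. These lengths lie between two positive constants. The resulting path metric is at least $\tilde d$ by the triangle inequality. It is at most $\tilde d$ because the Cayley graph contains every edge of $\widetilde\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NA}]
Both Riemannian metrics on $NA$ are left-invariant, so they are $V$-bi-Lipschitz equivalent for some $V\ge1$. The map $\pi$ is a homomorphism $NA\to\fa$, and its differential at the identity is the projection along $\fn$. Hence $\pi$ is $1$-Lipschitz for $d'$. Theorem \ref{thm:short}, applied to minimizing $d'$-geodesics of unit speed, gives $d\le d'+C'$.

The two metrics agree along vertical flats, which are the left cosets of $A$. So every link satisfies $d'(x,x')\le d(x,x')+2\delta V$. Proposition \ref{prop:chain} now gives $d'\le d+2\delta(1+V)3^\ell$.
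\end{proof}

\end{document}
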